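\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gp{\mathfrak{p}}
\def\gt{\mathfrak{t}}
\def\gh{\mathfrak{h}}
\def\gl{\mathfrak{l}}
\def\gs{\mathfrak{s}}
\def\gu{\mathfrak{u}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[The First Eigenvalue of Twisted Dirac Operators]{The First Eigenvalue of Twisted Dirac Operators on Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first eigenvalue and the first eigenspace of the square of the Dirac operator on every irreducible homogeneous Clifford bundle over every compact symmetric space $G/K$. We then do the same for the Casimir operator on every irreducible homogeneous vector bundle. No assumption is made on the ranks of $G$ and $K$, on the fundamental group, or on the existence of a spin structure.
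\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a Dirac operator on a compact symmetric space $G/K$ is governed by the branching law from $G$ to $K$, which is seldom available in a usable form. J.-L.~Milhorat showed in \cite{Mil05} that the first eigenvalue can be reached without it. If $G/K$ is irreducible, simply connected and spin, with $\rk G=\rk K$, then for the Killing metric the square of this eigenvalue is $2\min\|\beta\|^2+n/8$, where $n=\dim G/K$ and $\beta$ runs over the highest weights of the spin representation of $K$. He evaluated the minimum in \cite{Mil06}, and treated the simply connected spin spaces of type~I with $\rk K<\rk G$ one by one in \cite{Mil19}. These results concern the untwisted operator. For twisted operators the kernel is well understood (see for instance \cite{Dup}). Our purpose is to find the first eigenvalue and its eigenspace for all homogeneous twists and all compact symmetric spaces.

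Let $G$ be a compact connected Lie group with an invariant scalar product on $\gg$. Let $\sigma$ be an isometric involutive automorphism of $\gg$, with eigenspace decomposition $\gg=\gk\oplus\gp$, and let $K$ be any closed subgroup with Lie algebra $\gk$. Every compact connected Riemannian symmetric space is such a $G/K$. We write $K_0$ for the identity component of $K$, $Z$ for the intersection of $K$ with the centre of $G$, and $r=\rk G-\rk K$. Fix a Cartan subalgebra $\gt_K$ of $\gk$ and positive roots $\Phi_K^+$, with half-sum $\delta_K$. The centralizer $T$ of $\gt_K$ is a maximal torus of $G$. If $\xi$ is a weight (that is, a character) of a maximal torus of $G$, we denote by $V_\xi$ the irreducible $G$-module with extremal weight $\xi$. Its Casimir eigenvalue is
\begin{equation}\label{cas}
c(\xi)=\|\xi\|^2+\sum_{\alpha>0}|\la\xi,\alpha\ra|\,.
\end{equation}

A homogeneous Clifford bundle is a bundle $G\times_KS$, where $S$ is a unitary $K$-module with an equivariant skew-Hermitian Clifford multiplication by $\gp$. We assume that $S$ is irreducible under the joint action of $K$ and $\gp$; the general case is a direct sum of these. Then $Z$ acts on $S$ by a character $\zeta$. Under $\gk$ and $\gp$, the module $S$ is a sum of a number $m$ of $K$-conjugates of $\Sigma\otimes E_\mu$, where $\Sigma$ is a spinor module and $E_\mu$ is the irreducible $\gk$-module with highest weight $\mu$. After passing to a finite cover of $G$, this includes the spinor bundle of any spin structure, the homogeneous spin$^c$ structures, and their homogeneous twists. Let $\cD$ be the Dirac operator of the canonical connection.

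\begin{theo}\label{main}
Put $\Lambda=\mu+\delta_K$. Choose positive roots $\Phi_G^+$ of $G$ for which $\Lambda$ is dominant, let $\delta_G$ be their half-sum, and let $\ell$ be the number of those orthogonal to $\Lambda$. Let $\cX$ be the set of weights of $T$ which restrict to $\Lambda-\delta_G$ on $\gt_K$ and to $\zeta$ on $Z$. Then the smallest eigenvalue of $\cD^2$ is
\begin{equation}\label{formula}
\lambda^2=\min_{\xi\in\cX}c(\xi)+\|\delta_G\|^2-\|\Lambda\|^2\,.
\end{equation}
Its eigenspace is the direct sum, over the points $\xi\in\cX$ at which the minimum is attained, of $2^{\ell+[r/2]}\,m/[K:ZK_0]$ copies of $V_\xi$.
\end{theo}

\begin{remark}
The set $\cX$ is an affine lattice of rank $r$. For $r=0$ it is the single point $\Lambda-\delta_G$, and (\ref{formula}) reads
$$\lambda^2=2\sum_{\alpha\in\Phi_G^+}\max\big(0,\la\delta_G-\delta_K-\mu,\alpha\ra\big)\,.$$
For $r>0$ a minimum over a lattice is to be expected, since flat tori are included.
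\end{remark}

Without twist, Milhorat's formula extends with one additional term.

\begin{coro}\label{untw}
Let $S=\Sigma$ define the spinor bundle of any spin structure on $G/K$, so that $\mu=0$. Let $d$ be the distance from $\delta_K-\delta_G$ to $\cX$; it vanishes if $r=0$. Then
$$\lambda^2=2\min\|\beta\|^2+\mathrm{Scal}/4+d^2\,,$$
where $\beta$ runs over the highest weights of $\gk$ in $\Sigma$.
\end{coro}

Up to an additive constant, $\cD^2$ is the Casimir operator $\Omega$ of $G$. It therefore preserves each homogeneous subbundle, and one may ask for its first eigenvalue there. We answer this finer question for an arbitrary irreducible $K$-module $F$.

Let $\nu$ be a highest weight of $\gk$ in $F$, viewed as an element of $i\gt_K$, and let $L$ be its centralizer in $G$. Let $H$ be a maximal torus of $L$ such that $\gh$ is $\sigma$-stable and $\gh\cap\gp$ is maximal abelian in $\gl\cap\gp$. The weight space $F_\nu$ is a line (Lemma~\ref{top}), on which $H\cap K$ acts by a character $\chi$.

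\begin{theo}\label{bundle}
Let $\cY$ be the set of weights of $H$ which restrict to $\chi$ on $H\cap K$. The smallest eigenvalue of $\Omega$ on the sections of $G\times_KF$ is $\min_{\xi\in\cY}c(\xi)$. Its eigenspace is multiplicity free, and its components are the modules $V_\xi$ for which $\xi\in\cY$ attains the minimum.
\end{theo}

This applies as well to the Hodge and Lichnerowicz Laplacians, which coincide with $\Omega$. The case of $1$-forms on inner spaces is in \cite{Mil22}, and the $G$-modules containing a given $K$-type are described for spaces of rank one in \cite{Cam}. For connected $K$ and pairs of minimal rank, such as group manifolds, the eigenvalue can also be obtained from the PRV theorem of Kumar and Mathieu, as generalized in \cite{MPR}. That theorem fails for general symmetric pairs. Note also that $H$ cannot be replaced by $T$: for the determinant character of $\mathrm{O}_2\subset\mathrm{SO}_3$ this would give the eigenvalue $0$.

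\section{The Dirac Operator on a Compact Symmetric Space}

We identify weights with elements of $i\gg$ by the scalar product, taken positive on $i\gg$, and put $\alpha^\vee=2\alpha/\|\alpha\|^2$. The function (\ref{cas}) is strictly convex and invariant under the Weyl group. This has two consequences.
\begin{enumerate}
\item[(C1)] Every weight $\eta$ of $V_\xi$ satisfies $c(\eta)\leq c(\xi)$, with equality exactly when $\eta$ is extremal.
\item[(C2)] For a root $\alpha$, the function $t\mapsto c(\xi+t\alpha)$ is strictly convex and symmetric about $-\frac12\la\xi,\alpha^\vee\ra$. In particular $c(\xi+t\alpha)\leq c(\xi)$ for $0\leq t\leq-\la\xi,\alpha^\vee\ra$, with equality only at the two ends.
\end{enumerate}

For the following structure theory, see \cite[Ch.~VI]{Kna}. On a $\sigma$-stable Cartan subalgebra, the restriction of $\xi$ to the part contained in $\gk$ is $\bar\xi=\frac12(\xi+\sigma\xi)$. A root is real if $\sigma\alpha=-\alpha$, imaginary if $\sigma\alpha=\alpha$, and complex otherwise. An imaginary root is compact or noncompact according as its root vector $X_\alpha$ lies in $\gk_{\mathbb C}$ or in $\gp_{\mathbb C}$. The part of the Cartan subalgebra contained in $\gp$ is maximal abelian in $\gp$ if and only if there is no noncompact imaginary root. The torus $T$ has no real root, and the roots of $\gk$ are the restrictions of its complex and compact imaginary roots.

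Let $\cP$ be the set of $\sigma$-stable positive systems $\Psi$ for $T$ whose restriction to $\gt_K$ contains $\Phi_K^+$. Write $\delta_\Psi$ for the half-sum of $\Psi$. The spinor module is a self-dual $\gk$-module, and
\begin{equation}\label{spin}
\Sigma\simeq 2^{[r/2]}\bigoplus_{\Psi\in\cP}E_{\beta_\Psi}\,,\qquad\beta_\Psi=\delta_\Psi-\delta_K\,,
\end{equation}
by \cite{Par} and \cite[Ch.~II, \S6]{BW}. In odd dimension this holds for both irreducible Clifford modules.

The Lie algebra $\gk$ acts on $S$ in two ways: through $K$, and through $\gk\to\mathfrak{spin}(\gp)$. We call the second the spin action. The difference of the two is a representation commuting with Clifford multiplication, and $K$ permutes its isotypic components transitively. This gives the description of $S$ used in the introduction. Parthasarathy's formula (\emph{loc.\ cit.}) states that
\begin{equation}\label{parth}
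\cD^2=\Omega+\|\delta_G\|^2-\|\mu+\delta_K\|^2\,,\qquad\|\delta_G\|^2-\|\delta_K\|^2=\mathrm{Scal}/8\,.
\end{equation}
By Frobenius reciprocity, an irreducible $G$-module $V$ occurs $\dim\Hom_K(V,S)$ times in the sections of $G\times_KS$, and similarly for $F$. In both theorems we thus have to find the modules of least Casimir eigenvalue for which this number is not zero.

Finally, let $V[\eta]$ denote the $\gt_K$-weight spaces of a $\gk$-module $V$, and let $Y_i$ be root vectors for the simple roots $\theta_i$ of $\gk$. By \cite[Theorem~2.1]{PRV},
\begin{equation}\label{prv}
\dim\Hom_\gk(E_\mu,V\otimes E_\beta)=\dim\big\{v\in V[\mu-\beta]\;;\;Y_i^{\la\beta,\theta_i^\vee\ra+1}v=0\text{ for all }i\big\}\,.
\end{equation}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{untw}}

We begin by dealing with the components of $K$.

\begin{lem}\label{conn}
Let $V$ be an irreducible $G$-module. Then $\Hom_K(V,S)=0$ unless $Z$ acts on $V$ by $\zeta$, and in that case
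$$\dim\Hom_K(V,S)=\frac{2^{[r/2]}\,m}{[K:ZK_0]}\sum_{\Psi\in\cP}\dim\Hom_\gk(E_\mu,V\otimes E_{\beta_\Psi})\,.$$
\end{lem}

\begin{proof}
The first assertion is clear. Each class in $K/K_0$ has a representative $k$ preserving $\gt_K$ and $\Phi_K^+$, and this defines an action of $K/ZK_0$ on $\cP$. We claim that it is free. If $k$ fixes $\Psi$, then $k\in T$. Since $\Ad(k)$ commutes with $\sigma$, the characters $\alpha$ and $\sigma\alpha$ agree at $k$ for each simple root $\alpha$ of $\Psi$. Choosing equal logarithms for these values, we find $X\in\gt_K$ with $\Ad(k)=\Ad(\exp X)$. So $k\in ZK_0$.

It follows that $K/ZK_0$ freely permutes the isotypic components of $S$ for the spin action, each of which is stable under $ZK_0$. Hence
$$[K:ZK_0]\,\dim\Hom_K(V,S)=\dim\Hom_{ZK_0}(V,S)=m\,\dim\Hom_\gk(V,\Sigma\otimes E_\mu)\,.$$
We conclude by the self-duality of $\Sigma$ and (\ref{spin}).
\end{proof}

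Since $\Lambda$ is strictly dominant for $\gk$, the roots of $G$ orthogonal to $\Lambda$ are noncompact imaginary. Two of them which are not proportional are orthogonal, for otherwise their sum or difference would be a compact root orthogonal to $\Lambda$. Their reflections thus generate a group $W_\Lambda$ of order $2^\ell$ commuting with $\sigma$. The positive systems for which $\Lambda$ is dominant are the $w\Phi_G^+$, $w\in W_\Lambda$, and they all belong to $\cP$.

The set $\cX$ is not empty. Indeed $\Lambda-\delta_G=\mu-\beta_{\Phi_G^+}$ is a weight of $S$, and the character by which $Z\exp\gt_K$ acts on this weight space extends to $T$. Put $c_0=\min_\cX c$.

\begin{lem}\label{descent}
Let $\Psi$ be any $\sigma$-stable positive system. Let $\xi$ be a weight of $T$ which restricts to $\Lambda-\delta_\Psi$ on $\gt_K$ and to $\zeta$ on $Z$. Then $c(\xi)\geq c_0$, and the inequality is strict if $\Lambda$ is not dominant for $\Psi$.
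\end{lem}

\begin{proof}
We use induction on the number of roots of $\Psi$ which are negative on $\Lambda$. If there is none, then $\Psi=w\Phi_G^+$ with $w\in W_\Lambda$, and $w^{-1}\xi\in\cX$.

Otherwise, let $\alpha$ be a simple root of $\Psi$ with $\la\Lambda,\alpha\ra<0$. The root $\sigma\alpha$ has the same two properties. Reversing the signs of the roots of $\Psi$ in the span of $\alpha$ and $\sigma\alpha$ gives a $\sigma$-stable positive system $\Psi'$ with fewer roots negative on $\Lambda$. It suffices to find $\xi'$, congruent to $\xi$ modulo the root lattice, such that $\bar\xi'=\bar\xi+\delta_\Psi-\delta_{\Psi'}$ and $c(\xi')<c(\xi)$. In each of the three cases below, the inequality follows from (C2).

If $\sigma\alpha=\alpha$, then $\delta_\Psi-\delta_{\Psi'}=\alpha$ and $\la\xi,\alpha^\vee\ra=\la\Lambda,\alpha^\vee\ra-1<-1$. Take $\xi'=\xi+\alpha$.

If $\gamma=\alpha+\sigma\alpha$ is a root, then $\delta_\Psi-\delta_{\Psi'}=2\gamma$ and $\la\xi,\gamma^\vee\ra=\la\Lambda,\gamma^\vee\ra-2<-2$. Take $\xi'=\xi+2\gamma$.

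If $\sigma\alpha\perp\alpha$, then $\delta_\Psi-\delta_{\Psi'}=\alpha+\sigma\alpha$. The integers $a=\la\xi,\alpha^\vee\ra$ and $b=\la\xi,\sigma\alpha^\vee\ra$ satisfy $a+b=2\la\Lambda,\alpha^\vee\ra-2\leq-3$. We may assume $a\leq b$, so that $a\leq-2$. If $b\leq-1$, take $\xi'=\xi+\alpha+\sigma\alpha$. If $b\geq0$, then $a\leq-3$, and we take $\xi'=\xi+2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be an irreducible $G$-module on which $Z$ acts by $\zeta$, with Casimir eigenvalue at most $c_0$. By (C1) and Lemma~\ref{descent},
\begin{equation}\label{vanish}
V[\Lambda-\delta_\Psi]=0\quad\text{if $\Psi$ is $\sigma$-stable and $\Lambda$ is not dominant for $\Psi$.}
\end{equation}
Apply (\ref{prv}) with $\beta=\beta_\Psi$, $\Psi\in\cP$. Here $\mu-\beta=\Lambda-\delta_\Psi$, and the vector $Y_i^{\la\beta,\theta_i^\vee\ra+1}v$ has weight $\Lambda-s_i\delta_\Psi$, where $s_i$ is the reflection in $\theta_i$. A representative of $s_i$ in $K_0$ normalizes $T$. It carries $\Psi$ to a $\sigma$-stable positive system with half-sum $s_i\delta_\Psi$, containing a root with restriction $-\theta_i$. So this vector vanishes by (\ref{vanish}), and
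$$\dim\Hom_\gk(E_\mu,V\otimes E_{\beta_\Psi})=\dim V[\Lambda-\delta_\Psi]\,.$$
By (\ref{vanish}) again, only the $2^\ell$ systems $w\Phi_G^+$ contribute to the sum in Lemma~\ref{conn}, and each contributes $\dim V[\Lambda-\delta_G]$.

The $T$-weights of $V[\Lambda-\delta_G]$ belong to $\cX$. By (C1) they are extremal, hence of multiplicity one, and they satisfy $c(\xi)=c_0$. Thus $\dim V[\Lambda-\delta_G]$ is the number of $\xi\in\cX$ with $c(\xi)=c_0$ and $V_\xi\simeq V$. With (\ref{parth}), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{untw}]
Now $\Lambda=\delta_K$ is dominant for $\Phi_G^+$, so $\beta=\delta_G-\delta_K$ has the least norm among the $\beta_\Psi$. The elements of $\cX$ have the form $\xi=-(\beta+x)$ with $\sigma x=-x$, and
\begin{equation}\label{low}
c(\xi)\geq\|\beta\|^2+\|x\|^2+2\la\beta,\delta_G\ra\,,
\end{equation}
with equality if $\beta+x$ is dominant. We show that this is so when $\|x\|=d$. Let $\alpha$ be a simple root of $G$.

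Suppose that $\alpha$ is imaginary. We need $\la\delta_K,\alpha^\vee\ra\leq1$. If $\la\delta_K,\alpha\ra>0$, some simple root $\bar\eta$ of $\gk$, with $\eta\in\Phi_G^+$, satisfies $\la\eta,\alpha\ra=\la\bar\eta,\alpha\ra>0$. Then $\alpha^\vee$ occurs in the expansion of $\eta^\vee$ in simple coroots. As $\delta_K$ is dominant,
$$\la\delta_K,\alpha^\vee\ra\leq\la\delta_K,\eta^\vee\ra=\|\bar\eta\|^2/\|\eta\|^2\leq1\,.$$

Suppose that $\alpha$ is complex. Since height is $\sigma$-invariant, $\bar\alpha$ is a simple root of $\gk$. So $\la\delta_K,\alpha^\vee\ra=\|\bar\alpha\|^2/\|\alpha\|^2$, which is $1/2$ if $\sigma\alpha\perp\alpha$ and $1/4$ otherwise. The integers $a=\la\beta+x,\alpha^\vee\ra$ and $b=\la\beta+x,\sigma\alpha^\vee\ra$ have sum $2-2\la\delta_K,\alpha^\vee\ra$. Hence $\sigma\alpha\perp\alpha$ and $a+b=1$. Since $\cX$ is stable under translation by $\pm(\alpha-\sigma\alpha)$, the minimality of $\|x\|$ gives $|a-b|\leq2$. So $a,b\geq0$.

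From (\ref{formula}), (\ref{low}) and the parallelogram identity we obtain
$$\lambda^2=\|\beta+\delta_G\|^2-\|\delta_K\|^2+d^2=2\|\beta\|^2+2\big(\|\delta_G\|^2-\|\delta_K\|^2\big)+d^2\,,$$
and (\ref{parth}) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{bundle}}

We shall show that a minimizing weight is dominant with respect to a suitable parabolic subalgebra, and then construct the required vector using the Levi factor. The first step is in the spirit of the ``low triples'' of \cite{CM}. The passage to a Levi factor by Cayley transforms is modelled on Vogan's theory of lowest $K$-types, and the $K$-types in Lemma~\ref{U1} are instances of his fine $K$-types \cite{Vog}. We do not use the results of these works.

For a $K$-module $F'$, let $F'_\nu$ be the eigenspace of the element $\nu\in i\gk$ for the eigenvalue $\|\nu\|^2$. It is stable under $L\cap K$. If all the weights of $F'$ have norm at most $\|\nu\|$, as is the case for $F$, then by the Cauchy--Schwarz inequality $F'_\nu$ is the weight space of $\nu$. In that case $\gl\cap\gk$ acts on it by the scalars $\la\nu,\cdot\ra$.

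\begin{lem}\label{top}
Let $F'$ be an irreducible $K$-module with $F'_\nu\neq0$, all of whose weights have norm at most $\|\nu\|$. Then $F'_\nu$ is a line, and the character of $H\cap K$ on this line determines $F'$.
\end{lem}

\begin{proof}
One has $L\cap K=(L\cap K)_0(H\cap K)$. Indeed, modulo $(L\cap K)_0$, an element of $L\cap K$ preserves $\gh\cap\gp$ and a chamber in it, as well as $\gh\cap\gk$ and a positive system of imaginary roots of $\gl$. It then preserves a positive system of the connected group $L$, so it lies in $H$. Consequently $F'_\nu$ contains an eigenvector $f$ of $L\cap K$.

This vector generates a $\gk$-module $E\simeq E_\nu$, and the $K$-module it generates is the sum of the $kE$, $k\in K$. If $kE$ has the weight $\nu$, this weight is extremal, so $\Ad(k^{-1})\nu$ is $K_0$-conjugate to $\nu$. Then $k\in(L\cap K)K_0$ and $kE=E$. The $\nu$-weight space of the $K$-module generated by $f$ is therefore $\mathbb Cf$.

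If two modules $F'$, $F''$ give the same character, this argument applies to $(f',f'')\in F'_\nu\oplus F''_\nu$, with $f',f''\neq0$. So this vector generates a proper submodule of $F'\oplus F''$, which is the graph of an isomorphism.
\end{proof}

From now on, roots and weights of $G$ are taken with respect to $H$. The set $\cY$ is not empty, and $\bar\xi=\nu$ for $\xi\in\cY$. As $\Ad(K)$ commutes with $\sigma$, the set $\cY$ is stable under translation by $\alpha-\sigma\alpha$ for every root $\alpha$. We record three facts.
\begin{enumerate}
\item[(a)] No noncompact imaginary root is orthogonal to $\nu$.
\item[(b)] If $\alpha+\sigma\alpha$ is a root, it is noncompact imaginary.
\item[(c)] If $\alpha$ is real and $\xi\in\cY$, then $\la\xi,\alpha^\vee\ra$ is even.
\end{enumerate}
Fact (a) is the choice of $H$, and (b) holds because $[X_\alpha,\sigma X_\alpha]\in\gp_{\mathbb C}$. For (c), the subalgebra $\mathfrak{su}_2$ of $\alpha$ meets $\gk$ in a line, contained in $\gl$ and orthogonal to $\nu$. The corresponding circle acts trivially on $F_\nu$. It contains the image of $-1\in\mathrm{SU}_2$, which lies in $H\cap K$ and at which $\xi$ takes the value $(-1)^{\la\xi,\alpha^\vee\ra}$.

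The roots which require special care are those in the set
$$\Gamma=\big\{\kappa+\sigma\kappa\;;\;\kappa\text{ a root},\ \la\sigma\kappa,\kappa^\vee\ra=-1,\ \la\nu,\kappa^\vee\ra=1/2\big\}\,.$$
Let $\gamma=\kappa+\sigma\kappa\in\Gamma$. The simple ideal of $\gg$ to which it belongs is $\sigma$-stable. If $\sigma$ were inner on this ideal, its coroots for $T$ would lie in $i\gt_K$, and $\nu$ would be integral on them. The same would hold for $H$, which is conjugate to $T$ in $L$, contrary to $\la\nu,\kappa^\vee\ra=1/2$. So the ideal has an outer automorphism, and all its roots have the same length. In such an ideal we write $(\,,\,)$ for the scalar product rescaled so that $(\alpha,\alpha)=2$.

For an imaginary root $\eta\neq\pm\gamma$ of this ideal, the integer $(\gamma,\eta)=2(\kappa,\eta)$ lies in $\{0,\pm1\}$. Hence
\begin{equation}\label{isol}
\text{$\gamma$ and $\kappa$ are orthogonal to all imaginary roots other than $\pm\gamma$.}
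\end{equation}
In particular the elements of $\Gamma$ are mutually orthogonal. Denoting by $s_\gamma$ the reflection in $\gamma$, put
$$\tau=\sigma\prod_{\gamma\in\Gamma}s_\gamma\,,\qquad\nu_1=\frac12\sum_{\gamma\in\Gamma}\gamma\,,\qquad\nu_2=\nu-\nu_1\,.$$
Then $\tau$ is an involution of the root system, equal to $-1$ on the roots $\gamma$, $\kappa$, $\sigma\kappa$ above. For every $\xi\in\cY$ one has $(\xi,\gamma)=1$ for all $\gamma\in\Gamma$, whence $\xi+\tau\xi=2\nu_2$.

\begin{lem}\label{roots}
Let $\alpha$ be a root and $\xi\in\cY$.
\begin{enumerate}
\item If $\alpha\not\perp\Gamma$ and $\pm\alpha\notin\Gamma$, then $(\alpha+\sigma\alpha,\alpha+\sigma\alpha)\leq6$. In case of equality, $(\xi,\alpha+\sigma\alpha)$ is even.
\item If $\alpha\not\perp\Gamma$ and $\alpha\perp\nu_2$, then $\tau\alpha=-\alpha$.
\item One cannot have both $\la\tau\alpha,\alpha^\vee\ra=-1$ and $\la\nu_2,\alpha^\vee\ra=1/2$.
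\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\alpha$ is not imaginary by (\ref{isol}), so $(\alpha,\sigma\alpha)\leq1$. In case of equality $\alpha-\sigma\alpha$ is a real root, and we apply (c).

Next suppose that $\alpha\not\perp\Gamma$ and that $\varrho=\alpha+\tau\alpha\neq0$. We claim that
\begin{equation}\label{alt}
\text{either $(\varrho,\varrho)=4$ and $(\xi,\varrho)$ is odd, or $(\varrho,\varrho)=2$ and $|(\xi,\varrho)|\geq2$.}
\end{equation}
Take $\gamma=\kappa+\sigma\kappa\in\Gamma$ with $\epsilon=(\alpha,\gamma)\neq0$. As $\varrho\neq0$, the root $\alpha$ is not proportional to $\gamma$, $\kappa$ or $\sigma\kappa$. So $\epsilon=\pm1$ and, exchanging $\kappa$ and $\sigma\kappa$ if necessary, $(\alpha,\kappa)=\epsilon$. Then $\alpha-\epsilon\kappa$ is a root orthogonal to $\gamma$. It has the same $\varrho$ as $\alpha$, and the same products with the other elements of $\Gamma$.

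Repeating this step, we reach a root $\alpha_1$ which is orthogonal to all elements of $\Gamma$ but one, say $\gamma$, and then a root $\alpha_0\perp\Gamma$. They satisfy
$$\alpha_1+\sigma\alpha_1=\varrho\pm\gamma\,,\qquad\alpha_0+\sigma\alpha_0=\varrho\,.$$
Being fixed by $\tau$, the vector $\varrho$ is orthogonal to $\Gamma$. By (1) applied to $\alpha_1$, the even integer $(\varrho,\varrho)$ is $2$ or $4$, and in the second case $(\xi,\varrho)$ is odd. In the first case $\varrho$ is a root, and $(\xi,\varrho)=(\nu,\varrho)$ is not zero, by (a) and (b). It is not $\pm1$ either, since then $\pm\varrho$ would belong to $\Gamma$. This proves (\ref{alt}).

As $(\xi,\varrho)=2(\nu_2,\alpha)$, (\ref{alt}) gives (2), and also (3) when $\alpha\not\perp\Gamma$. If $\alpha\perp\Gamma$, the conditions in (3) say that $\alpha+\sigma\alpha\in\Gamma$. This is absurd, because that root is not orthogonal to $\alpha$.
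\end{proof}

Call $\xi\in\cY$ \emph{minimal} if $c(\xi)=\min_\cY c$.

\begin{lem}\label{dom}
Let $\xi$ be minimal and let $\alpha$ be a root. If $\tau\alpha=-\alpha$, then $|\la\xi,\alpha^\vee\ra|\leq2$. If $\la\nu_2,\alpha\ra>0$, then $\la\xi,\alpha\ra\geq0$.
\end{lem}

\begin{proof}
The weight $\xi'=\xi+\alpha-\sigma\alpha$ lies in $\cY$, so $(\xi',\gamma)=1$ for $\gamma\in\Gamma$. It differs from $\xi+\alpha-\tau\alpha$ by an integral combination of the mutually orthogonal roots $\gamma$. By (C2), adding such a combination to $\xi'$ does not decrease $c$. Thus
\begin{equation}\label{move}
c(\xi+\alpha-\tau\alpha)\geq c(\xi)\,.
\end{equation}
The first assertion follows from (\ref{move}) for $\pm\alpha$ and (C2).

For the second, put $a=\la\xi,\alpha^\vee\ra$ and $b=\la\xi,\tau\alpha^\vee\ra$, so that $a+b=2\la\nu_2,\alpha^\vee\ra>0$. Suppose $a\leq-1$. Then $b\geq2$ and $\tau\alpha\neq\pm\alpha$, so $p=\la\tau\alpha,\alpha^\vee\ra\in\{0,\pm1\}$. We have $c(\xi-\tau\alpha)<c(\xi)$ and $\la\xi-\tau\alpha,\alpha^\vee\ra=a-p$. If $a-p\leq-1$, (C2) contradicts (\ref{move}). Hence $a=p=-1$.

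Now $c(\xi+\alpha)=c(\xi)$ and $\la\xi+\alpha,\tau\alpha^\vee\ra=b-1$. If $b\geq3$, (C2) again contradicts (\ref{move}). So $b=2$ and $\la\nu_2,\alpha^\vee\ra=1/2$, which is excluded by Lemma~\ref{roots}(3).
\end{proof}

Fix a minimal $\xi$, and a vector $v\neq0$ of weight $\xi$ in $V=V_\xi$. Let $\gl'$ be the centralizer of $\nu_2$ in $\gg$, and let $\gu$ be the sum of the root spaces with $\la\nu_2,\alpha\ra>0$. Both are $\sigma$-stable. The subspace $U\subset V$ annihilated by $\gu$ is an irreducible $\gl'$-module. If $\eta$ is extremal and $\la\eta,\alpha\ra\geq0$, then $\eta+\alpha$ is not a weight. So by Lemma~\ref{dom},
\begin{equation}\label{inU}
\text{$U$ contains every weight vector of $V$ whose weight is minimal in $\cY$.}
\end{equation}

Write $\gl'=\gl_1\oplus\gl_2$, where $\gl_1$ is the sum of the simple ideals having a root in $\Gamma$, and $\gl_2$ is the complementary ideal. Both are $\sigma$-stable. Put $\gk_j=\gl_j\cap\gk$ and $\gh_j=\gl_j\cap\gh$, and decompose $U=U_1\otimes U_2$ and $v=v_1\otimes v_2$ accordingly.

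We shall use two classical facts. Let $\gs$ be a compact semisimple Lie algebra with an involution $\sigma$ and a $\sigma$-stable Cartan subalgebra without noncompact imaginary roots. Consider an irreducible module with an extremal weight $\eta$ such that $\sigma\eta=-\eta$.
\begin{enumerate}
\item[(I)] A nonzero vector of weight $\eta$ generates the module under $\gs^\sigma$. This follows from the Iwasawa decomposition, for a restricted chamber whose closure contains $\eta$.
\item[(II)] If $\la\eta,\alpha^-\ra/\|\alpha^-\|^2\in\mathbb Z$ for all roots $\alpha$ with $\alpha^-:=\frac12(\alpha-\sigma\alpha)\neq0$, then the module contains a nonzero vector annihilated by $\gs^\sigma$. This is the Cartan--Helgason theorem \cite[Ch.~V, Theorem~4.1]{Hel}.
\end{enumerate}

\begin{lem}\label{U2}
The vector $v_2$ generates $U_2$ under $\gk_2$. Moreover $U_2$ contains a vector $f_2\neq0$ on which $\gk_2$ acts by the scalars $\la\nu_2,\cdot\ra$.
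\end{lem}

\begin{proof}
The roots of $\gl_2$ are orthogonal to $\Gamma$ and to $\nu_2$, hence to $\nu$. By (a), none is noncompact imaginary. The restriction of $\xi$ to $\gh_2\cap\gk$ is $\nu_2$, which is central in $\gl_2$. So (I) applies to $[\gl_2,\gl_2]$, and it remains to check the hypothesis of (II). For a root $\alpha$ of $\gl_2$ which is not imaginary, $p=\la\sigma\alpha,\alpha^\vee\ra$ belongs to $\{-2,0,1\}$ by (a) and (b). Then
$$\la\xi,\alpha^-\ra/\|\alpha^-\|^2=2\la\xi,\alpha^\vee\ra/(2-p)$$
is an integer; for $p=-2$ this is (c).
\end{proof}

\begin{lem}\label{U1}
The vector $v_1$ generates $U_1$ under $\gk_1$. Moreover $U_1$ contains a highest weight vector $f_1$ of weight $\nu_1$, for a suitable Cartan subalgebra and positive system of $\gk_1$.
\end{lem}

\begin{proof}
Treating the simple ideals separately, we may assume that $\gl_1$ is simple, and use the scalar product $(\,,\,)$. In this proof, roots are those of $\gl_1$, and $Q$ is their lattice. In an irreducible root system, the roots not orthogonal to a given root span the whole space. So Lemma~\ref{roots}(2) shows that $\tau=-1$ on $\gh_1$. Hence $\Gamma$ is a basis of $i(\gh_1\cap\gk)$.

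\emph{A Cartan subalgebra in $\gp$.} For $\gamma\in\Gamma$, choose $g_\gamma$ in the $\mathrm{SU}_2$ of the noncompact root $\gamma$ such that $\Ad(g_\gamma)\gamma\in i\gp$. These groups commute with each other. Put $g=\prod g_\gamma$. Then $\gh'=\Ad(g)\gh_1$ is contained in $\gp$. We label its roots and weights by those of $\gh_1$, through $g$. By (I), $v'=gv_1$ generates $U_1$ under $\gk_1$.

The vector $v'$ is a combination of extremal vectors for $\gh_1$, whose weights are obtained from $\xi$ by products of the $s_\gamma$. Now $s_\gamma$, for $\gamma=\kappa+\sigma\kappa$, has a representative in $\exp\gk_1$. Indeed, the subalgebra $\mathfrak{su}_3$ with simple roots $\kappa,\sigma\kappa$ meets $\gk$ in $\mathfrak{so}_3$, whose Weyl element sends $\gamma$ to $-\gamma$. As $\gamma$ is regular in $\mathfrak{su}_3$, this element represents $s_\gamma$. So $v'$ lies in the $\gk_1$-module generated by $v_1$, which proves the first assertion.

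\emph{Construction of $f_1$.} The subalgebra $\mathfrak{su}_2$ of a root $\alpha$ of $\gh'$ meets $\gk$ in a line $i\mathbb RZ_\alpha$, where $(Z_\alpha,Z_\alpha)=2$. Taking one $Z_\alpha$ for each pair $\pm\alpha$ gives an orthogonal basis of $i\gk_1$. We may take $Z_\gamma=\gamma$ for $\gamma\in\Gamma$. Grade $U_1$ by the classes of its $\gh'$-weights modulo $2Q$. Then $Z_\alpha$ is homogeneous of degree $\alpha$.

Call $\alpha$ even or odd according to the parity of $(\xi,\alpha)$. The even roots of $\gh'$ are the roots of a $\sigma$-stable semisimple subalgebra, under which $v'$ generates an irreducible module. By (II), this module contains a vector $u\neq0$ with
$$Z_\alpha u=0\quad\text{for all even }\alpha\,.$$
By (I), $u$ is not orthogonal to $v'$. We may therefore replace $u$ by its homogeneous component of degree $\xi$.

By Lemma~\ref{dom} and convexity, all weights $\eta$ of $U_1$ satisfy $|(\eta,\alpha)|\leq2$ for all roots $\alpha$. If $\alpha$ is odd, $u$ thus lies in a sum of two-dimensional modules for the $\mathfrak{su}_2$ of $\alpha$, and $Z_\alpha^2u=u$. So the Casimir operator $\frac12\sum_{\alpha>0}Z_\alpha^2$ of $\gk_1$ acts on $u$ by $N/4$, where $N$ is the number of odd roots of both signs. It acts by the same scalar on
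$$f_1=\prod_{\gamma\in\Gamma}(1+Z_\gamma)\,u\,.$$
A nonempty sum of distinct elements of $\Gamma$ has product $1$ with some root $\kappa$, by (\ref{isol}), so it is not in $2Q$. The component of degree $\xi$ of $f_1$ is therefore $u$, and $f_1\neq0$.

The roots $\gamma$ are odd and the $Z_\gamma$ commute, so $Z_\gamma f_1=f_1$. The centralizer of $\Gamma$ in $i\gk_1$ is spanned by the $Z_\gamma$ and the $Z_\alpha$ with $\alpha\perp\Gamma$. Such an $\alpha$ is a real root of $\gh_1$, so it is even by (c). Since $Z_\alpha$ commutes with the $Z_\gamma$, it annihilates $f_1$. Hence $f_1$ has weight $\nu_1$ for any Cartan subalgebra of $\gk_1$ containing $\gh_1\cap\gk$.

\emph{The weight $\nu_1$ is extremal.} Let $c_1$ be the function (\ref{cas}) for $\gk_1$. By (C1), it suffices to prove that $c_1(\nu_1)=N/4$. Let $C$ be the set of roots $\alpha\not\perp\Gamma$ with $\pm\alpha\notin\Gamma$. These are complex roots of $\gh_1$, and each pair $\{\alpha,\sigma\alpha\}$ contributes one eigenvalue $(\nu_1,\alpha)$ to the action of $\nu_1$ on the complexification of $\gk_1$. The other eigenvalues vanish, since the roots in $\pm\Gamma$ are noncompact. Therefore
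$$c_1(\nu_1)=\frac{|\Gamma|}2+\frac14\sum_{\alpha\in C}|(\nu_1,\alpha)|\,.$$
For $\alpha\in C$ one has $\alpha+\sigma\alpha=\sum_\gamma(\alpha,\gamma)\gamma$, with coefficients in $\{0,\pm1\}$. By Lemma~\ref{roots}(1) and $(\xi,\gamma)=1$, exactly one or two coefficients are nonzero. The $s_\gamma$ change their signs independently. In both cases, the mean of $|(\nu_1,\cdot)|$ over the orbit of $\alpha$ under the $s_\gamma$ is $1/2$. Moreover half of this orbit is odd, because $(\xi,s_\gamma\alpha)=(\xi,\alpha)-(\alpha,\gamma)$. Thus
$$c_1(\nu_1)=\frac{|\Gamma|}2+\frac{|C|}8\,,\qquad N=2|\Gamma|+\frac{|C|}2\,,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle}]
Suppose that an irreducible $G$-module contains a copy of $F$. The line $F_\nu$ of this copy lies in the sum of the $H$-weight spaces with weights in $\cY$. By (C1), the Casimir eigenvalue is at least $\min_\cY c$. In case of equality, all the weights involved are extremal and minimal, so the module is $V_\xi$ for a minimal $\xi$. It remains to show that each such $V=V_\xi$ contains $F$ exactly once.

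Let $M$ be the $K$-submodule of $V$ generated by $v$. By Lemmas~\ref{U2} and~\ref{U1}, $M$ contains $U$. The vector $f_1\otimes f_2\in U$ is a highest weight vector for $\gl'\cap\gk$ and is annihilated by $\gu\cap\gk_{\mathbb C}$. So it is a highest weight vector for a Borel subalgebra of $\gk_{\mathbb C}$, with weight $\nu_1+\nu_2=\nu$. Hence $M$ has an irreducible quotient $F'$ whose highest weights have norm $\|\nu\|$. The image of $v$ in $F'$ is not zero. It lies in $F'_\nu$, and $H\cap K$ acts on it by $\chi$. By Lemma~\ref{top}, $F'\simeq F$.

Finally, by the first paragraph and (\ref{inU}), every copy of $F$ in $V$ meets $U$ nontrivially, and so is contained in $M$. A $K$-homomorphism $M\to F$ is determined by the image of $v$, which belongs to the line $F_\nu$. The multiplicity of $F$ in $V$ is therefore one.
\end{proof}

\end{document}
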